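\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{example}{Example}
\newcommand{\E}{\mathbb{E}}
\newcommand{\TSC}{T_{\mathrm{SC}}}

\begin{document}

\title{Bounding the Latency of Staircase Codes via Disjoint Boxes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A Master uses a Staircase code to share a private linear computation among $n$ workers with shifted exponential service times. The main theorem of Bitar, Parag and El Rouayheb bounds its mean waiting time from above and below. Their proof sorts the service times and relies on R\'enyi's theorem on the gaps between them. We prove the same bounds, for all parameters, working with the unsorted times. The lower bound comes from a family of disjoint boxes on which the Master is late. Each box has a product probability, and integrating these products gives the bound term by term. No result on order statistics is assumed. We also give a short derivation of the exact mean for one and two stragglers.
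\end{abstract}

\section{Introduction}

A Master holds a confidential matrix $A$ and wants $n$ workers to help it compute $A\mathbf{x}$. No group of $z$ workers may learn anything about $A$, and the answers of any $k$ workers must suffice. With classical secret sharing~\cite{Shamir}, the Master waits for $k$ complete answers. Staircase codes~\cite{Staircase} give it more options: for any $d\in\{k,\dots,n\}$, it can decode once $d$ workers have each completed a fraction $(k-z)/(d-z)$ of their task.

The waiting time is therefore a minimum of scaled order statistics. Bitar, Parag and El Rouayheb bounded its mean in \cite[Theorem~1]{BPR}. The lower bound is the harder half, because all the decoding options must be delayed at once and the order statistics are dependent. We avoid this dependence by naming the workers responsible for the delay, as the following example shows.

\begin{example}\label{ex:boxes}
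Take $(n,k,z)=(3,2,1)$ with independent service times $X_1,X_2,X_3$, each exponential with rate $1$. The waiting time is $\TSC=\min\{X_{(2)},X_{(3)}/2\}$. It exceeds $t$ if one worker needs more than $t$ and another needs more than $2t$. This happens in each row of the following table.
\[
\begin{array}{ccc|c}
X_1 & X_2 & X_3 & \text{Probability}\\ \hline
>t & >t & >2t & e^{-4t}\\
\le t & >t & >2t & (1-e^{-t})e^{-3t}\\
>t & \le t & >2t & (1-e^{-t})e^{-3t}\\
>t & >2t & \le t & (1-e^{-t})e^{-3t}
\end{array}
\]
Each row is a box, that is, it confines each service time to an interval. The rows are disjoint because they disagree on who has finished by time $t$. Adding and integrating gives $\E[\TSC]\ge\frac14+3(\frac13-\frac14)=\frac12$, which is the lower bound of~\cite{BPR} for this system.
\end{example}

\subsection{Contributions}

Both theorems in this paper are due to~\cite{BPR}. The contribution lies in the proofs.
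\begin{enumerate}
\item \emph{Bounds for any number of stragglers:} We prove the main theorem (Theorem~\ref{thm:main}) by extending the table of Example~\ref{ex:boxes} to all systems. The original lower bound combines the independence of the gaps between order statistics, the law of each gap, and the law of the $k$th order statistic. One product over independent workers replaces all three. The upper bound needs only a beta integral.
\item \emph{Exact means for one and two stragglers:} As a supplement, we obtain Theorem~\ref{thm:exact} by again splitting according to which workers have finished. This bypasses the joint density and the iterated integrals used in~\cite{BPR}.
\end{enumerate}

\subsection{Related work}

Staircase codes were constructed by Bitar and El Rouayheb~\cite{Staircase}. Their latency was first analyzed in~\cite{ISIT}, for $z=1$ and no shift, and then in general in~\cite{BPR}. Both papers use R\'enyi's representation~\cite{Renyi} for both bounds, and we know of no proof by another method. Our comparisons refer to the arXiv texts of these papers, not to the later journal version of~\cite{BPR}.

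We keep from~\cite{BPR,ISIT} the choice of thresholds, the treatment of the shift, and the plan of integrating the probability of an event on which the Master is late. What changes is the event. Theirs requires the $k$th order statistic and the last $n-d$ gaps to be large. Ours is a union of boxes in the original variables.

The computation of the mean in the upper bound is classical, see e.g.~\cite{DN}. Splitting an event according to which variables lie below a threshold is also standard. It underlies Bolshev's recursion for order statistics, see \cite[Section~9.3]{SW} and~\cite{SD}, and the Appendix uses one term of that decomposition.

\subsection{Organization}

Section~\ref{sec:model} gives the model and Section~\ref{sec:results} states the results. Section~\ref{sec:proof} contains the whole proof of the main theorem. Section~\ref{sec:conc} concludes, and the Appendix treats the exact means.

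\section{System Model}\label{sec:model}

We use the delay model of~\cite{BPR}. An $(n,k,z)$ system has integer parameters $0\le z<k\le n$, a rate $\lambda>0$ and a shift $c\ge0$. Worker $w$ needs time $(c+X_w)/(k-z)$ for its entire task, where $X_1,\dots,X_n$ are independent and
\[
\Pr\{X_w>x\}=e^{-\lambda x},\qquad x\ge0 .
\]
A fraction of the task takes the same fraction of this time. Let $X_{(1)}\le\dots\le X_{(n)}$ be the sorted values. The Master stops as soon as, for some $r\ge k$, there are $r$ workers who have each completed a fraction $(k-z)/(r-z)$. Its waiting time is thus
\begin{equation}\label{eq:T}
\TSC=\TSC(n,k,z)=\min_{r\in\{k,\dots,n\}}\frac{c+X_{(r)}}{r-z}.
\end{equation}
Nothing else about the code is needed.

\section{Our Results}\label{sec:results}

We prove the main theorem of~\cite{BPR} in its original form. Write $H_m=\sum_{i=1}^m 1/i$, with $H_0=0$.

\begin{theorem}[Bounds on the mean waiting time]\label{thm:main}
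Every $(n,k,z)$ system satisfies
\begin{equation}\label{eq:upper}
\E[\TSC]\le\min_{d\in\{k,\dots,n\}}\left(\frac{H_n-H_{n-d}}{\lambda(d-z)}+\frac{c}{d-z}\right)
\end{equation}
and
\begin{equation}\label{eq:lower}
\E[\TSC]\ge\frac{c}{n-z}+\max_{d\in\{k,\dots,n\}}\sum_{i=0}^{k-1}\binom ni\sum_{j=0}^{i}\binom ij
\frac{2(-1)^j}{\lambda\big(2(n-i+j)(d-z)+(n-d)(n-d+1)\big)}.
\end{equation}
\end{theorem}

The term $d=k$ in~\eqref{eq:upper} is the mean waiting time of classical secret sharing. In~\eqref{eq:lower}, the factor $\binom ni$ will count boxes, and the sum over $j$ will be the contribution of one box.

For $n-k\in\{1,2\}$ the mean is known exactly \cite[Theorem~2]{BPR}. This result is not used in the proof of Theorem~\ref{thm:main}.

\begin{theorem}[Exact mean for one and two stragglers]\label{thm:exact}
Let $a=k-z$. If $n=k+1$, then
\begin{equation}\label{eq:one}
\E[\TSC(n,k,z)]=\frac{c}{a+1}+\frac1\lambda\sum_{i=1}^{n}(-1)^i\binom ni
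\left[\frac{i\,e^{-\lambda c/a}}{ai+1}-\frac1{(a+1)i}\right].
\end{equation}
If $n=k+2$, then
\begin{equation}\label{eq:two}
\E[\TSC(n,k,z)]=\E[\TSC(n,k+1,z)]+\frac1\lambda\sum_{i=2}^{n}(-1)^i\binom ni\binom i2
\left[\frac{e^{-4\lambda c/a}}{ai+4}-\frac{2e^{-3\lambda c/a}}{ai+3}\right].
\end{equation}
\end{theorem}

\section{Bounds on the Mean Waiting Time for Every $(n,k,z)$ System}\label{sec:proof}

Fix $d\in\{k,\dots,n\}$. It suffices to prove each bound for this $d$. Both parts use $\E[Y]=\int_0^\infty\Pr\{Y>t\}\,dt$ for $Y\ge0$.

\subsection{Proof of the upper bound}

\begin{IEEEproof}
By~\eqref{eq:T}, $\TSC\le(c+X_{(d)})/(d-z)$. We have $X_{(d)}>x$ exactly when fewer than $d$ of the $X_w$ are at most $x$. Integrating this binomial probability with the substitution $u=e^{-\lambda x}$ gives
\[
\lambda\,\E[X_{(d)}]=\sum_{i=0}^{d-1}\binom ni\int_0^1(1-u)^iu^{n-i-1}\,du
=\sum_{i=0}^{d-1}\frac1{n-i}=H_n-H_{n-d},
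\]
since the beta integral equals $i!\,(n-i-1)!/n!$. This proves~\eqref{eq:upper}.
\end{IEEEproof}

\subsection{Proof of the lower bound}

\begin{IEEEproof}
For $t>0$, define the nondecreasing thresholds $x_r=(\max\{r,d\}-z)\,t$, $1\le r\le n$. Given a set $S$ of $i<k$ workers, list the other workers by label as $w_{i+1}<\dots<w_n$, and define the box
\[
B_S=\big\{X_w\le x_d\ \text{ for } w\in S,\qquad X_{w_r}>x_r\ \text{ for } i<r\le n\big\}.
\]

\emph{The boxes are disjoint.} Every threshold is at least $x_d$, so on $B_S$ we have $S=\{w:X_w\le x_d\}$.

\emph{The Master is late on each box.} On $B_S$, for every $r\ge k$, the $n-r+1$ values $X_{w_r},\dots,X_{w_n}$ exceed $x_r$. Hence $X_{(r)}>x_r\ge(r-z)t$, and~\eqref{eq:T} gives $\TSC>\frac{c}{n-z}+t$.

\emph{Each box has a product probability.} Put $s=1+\dots+(n-d)=(n-d)(n-d+1)/2$. Since $i<d$, we have $x_{i+1}+\dots+x_n=\big((n-i)(d-z)+s\big)t$. By independence and the binomial theorem,
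\[
\Pr(B_S)=\big(1-e^{-\lambda(d-z)t}\big)^i\,e^{-\lambda((n-i)(d-z)+s)t}
=\sum_{j=0}^i\binom ij(-1)^je^{-\lambda((n-i+j)(d-z)+s)t}.
\]

As $\TSC-\frac{c}{n-z}\ge0$, we conclude that
\[
\E[\TSC]-\frac{c}{n-z}\ \ge\ \int_0^\infty\sum_{|S|<k}\Pr(B_S)\,dt
=\sum_{i=0}^{k-1}\binom ni\sum_{j=0}^i\binom ij\frac{(-1)^j}{\lambda\big((n-i+j)(d-z)+s\big)},
\]
which is~\eqref{eq:lower}.
\end{IEEEproof}

\section{Conclusion and Open Problems}\label{sec:conc}

The latency bounds for Staircase codes follow directly from the independence of the workers. The boxes are disjoint and delay the Master whatever the laws of the $X_w$, and the exponential law enters only when their probabilities are evaluated. The same boxes therefore give a lower bound for independent workers with different or non-exponential service times. We have not studied how tight it is in that setting, or which thresholds are best there.

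\appendices
\section{Proof of Theorem~\ref{thm:exact}}

\begin{IEEEproof}
Let $m=n-k\in\{1,2\}$. We compute the mean time saved by the option of decoding from $k$ workers. By~\eqref{eq:T}, it is
\[
\Delta=\E[\TSC(n,k+1,z)]-\E[\TSC(n,k,z)]
=\int_{c/a}^\infty\Pr\Big\{\frac{c+X_{(k)}}a\le t<\TSC(n,k+1,z)\Big\}\,dt .
\]
Put $t=c/a+u$, $y_r=(a+r)u+rc/a$ and $q_r=e^{-\lambda y_r}$. The event in the integral says that $X_{(k)}\le au$ and $X_{(k+r)}>y_r$ for $1\le r\le m$. So exactly $k$ of the variables are at most $au$.

If $m=1$, the remaining variable must exceed $y_1$, which has probability
\[
Q_1=q_1=e^{-\lambda c/a}e^{-\lambda(a+1)u}.
\]
If $m=2$, both remaining variables must exceed $y_1$ and at least one must exceed $y_2$, which has probability
\[
Q_2=q_1^2-(q_1-q_2)^2=2e^{-3\lambda c/a}e^{-\lambda(2a+3)u}-e^{-4\lambda c/a}e^{-\lambda(2a+4)u}.
\]
Summing over the choices of the $k$ variables, and using $\binom nk\binom k{i-m}=\binom ni\binom im$, we get
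\[
\Delta=\int_0^\infty\binom nk(1-e^{-\lambda au})^kQ_m\,du
=\sum_{i=m}^n(-1)^{i-m}\binom ni\binom im\int_0^\infty e^{-\lambda a(i-m)u}Q_m\,du .
\]
For $m=2$ the last integral is
\[
\frac{2e^{-3\lambda c/a}}{\lambda(ai+3)}-\frac{e^{-4\lambda c/a}}{\lambda(ai+4)},
\]
which gives~\eqref{eq:two}. For $m=1$ it is $e^{-\lambda c/a}/(\lambda(ai+1))$. In that case $\TSC(n,k+1,z)=(c+X_{(n)})/(a+1)$, and
\[
\E[X_{(n)}]=\int_0^\infty\big(1-(1-e^{-\lambda x})^n\big)\,dx=-\sum_{i=1}^n\binom ni\frac{(-1)^i}{\lambda i}.
\]
Subtracting $\Delta$ from $(c+\E[X_{(n)}])/(a+1)$ gives~\eqref{eq:one}.
\end{IEEEproof}

\end{document}
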